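\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{bbm}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[margin=3cm]{geometry}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{assumption}{Assumption}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\ind}{\mathbbm{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\amin}{\underline{\alpha}}
\newcommand{\amax}{\overline{\alpha}}

\title{Maxima of randomly time-changed L\'evy particles\\ via Poisson thinning}
\author{Claude}
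\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the stationary max-infinitely divisible processes $Z^\alpha$ that Scheffel obtained by running L\'evy particles on clocks determined by a mass function $\alpha$. We give a short proof of his theorem that $Z^\alpha$ belongs to the max-domain of attraction of the L\'evy--Brown--Resnick process $Z^1$. All rescaled maxima are realized by thinning one particle system. On a compact time interval a single finite set of particles determines all of them, and the clocks of these particles tend to the identity. Convergence therefore holds almost surely, and no tightness estimate is needed. The proof allows discontinuous mass functions and extends the convergence in the Skorokhod topology to L\'evy processes with jumps. We also derive stationarity from a change of variables, without potential theory.
\end{abstract}

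\section{Introduction}

\subsection{Background and literature review}
Let $(L_t)_{t\ge0}$ be a L\'evy process with $\EE[e^{L_1}]=1$, and let $\alpha\colon\RR\to(0,\infty)$ be bounded away from $0$ and $\infty$. A particle started in $x$ follows the path $x+L$ on a clock that runs at rate $1/\alpha(z)$ while the particle is in $z$. Its position is
\[
  X_t(x)\ =\ x+L_{T_x(t)}\,,
  \qquad\text{where}\qquad
  \int_0^{T_x(t)}\alpha(x+L_r)\,\dd r\ =\ t\,.
\]
Start independent particles of this kind in the points $U^{(i)}$ of a Poisson point process (PPP) with intensity $\alpha(x)e^{-x}\,\dd x$. The position of the highest particle,
\begin{equation}\label{eq:Z}
  Z^\alpha_t\ =\ \max_{i\in\NN}X^{(i)}_t(U^{(i)})\,,\qquad t\ge0\,,
\end{equation}
is a max-infinitely divisible (max-id) process.

For $\alpha\equiv1$ one obtains the stationary max-stable process $\zeta_L:=Z^1$, known as the L\'evy--Brown--Resnick process. It is due to Brown and Resnick~\cite{BR} for Brownian motion with drift and to Stoev~\cite{Stoev} for general $L$. Engelke and Kabluchko~\cite{EngK} added birth and killing of particles and proved limit theorems for such processes. The Gaussian counterpart was developed by Kabluchko, Schlather and de Haan~\cite{KSdH}.

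Non-constant $\alpha$ were introduced by Scheffel~\cite{Sch}. For continuous $\alpha$ with $\alpha(z)\to1$ as $z\to\infty$, he showed that $Z^\alpha$ is stationary and c\`adl\`ag \cite[Theorems~3.7 and~4.3]{Sch}. His main result \cite[Theorem~5.3]{Sch} concerns the rescaled maxima
\begin{equation}\label{eq:zeta}
  \zeta_n(t)\ :=\ \max_{k=1,\ldots,n}Z^{\alpha,(k)}_t-\log n
\end{equation}
of independent copies of $Z^\alpha$. It states that $\zeta_n\to\zeta_L$ in finite-dimensional distributions (f.d.d.), and weakly in the Skorokhod space if $L$ has continuous paths. Thus $Z^\alpha$ lies in the max-domain of attraction of $\zeta_L$.

\subsection{Motivation and contribution of this work}
The proof in~\cite{Sch}, which is the only one we know of, has two parts. The f.d.d.\ convergence uses inclusion--exclusion, a limit theorem for time-changed processes, and the invariance of $\alpha(x)e^{-x}\,\dd x$. This invariance rests in turn on a resolvent criterion, time reversal and optional stopping. The second and much longer part proves tightness by estimating the modulus of continuity of $\zeta_n$.

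We replace both parts by one pathwise argument with three steps.
\begin{enumerate}[label=(\arabic*)]
\item The process $\zeta_n$ is again of the form~\eqref{eq:Z}, with mass function $\alpha_n:=\alpha(\,\cdot+\log n)$.
\item All $Z^{\alpha_n}$ and $Z^1$ can be built by thinning one system of L\'evy particles. On a compact interval they depend on a finite set of particles that does not vary with $n$.
\item For large $n$, the same particles of this set are kept for $Z^{\alpha_n}$ as for $Z^1$, and their clocks tend to the identity.
\end{enumerate}
The only probabilistic estimate is Doob's $L^2$ inequality. Neither the Markov property of $X$ nor the stationarity of $Z^\alpha$ is used, and $\alpha$ need only be measurable. A short additional step gives convergence in the Skorokhod topology when $L$ has jumps. To recover the construction of~\cite{Sch} as well, we include a direct proof of stationarity.

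The ingredients have precedents. Thinning by uniform marks is a standard device, see~\cite{LS}. That finitely many particles determine a single maximum process on a compact set is \cite[Proposition~1.14]{EngK}, adapted to $Z^\alpha$ in \cite[Theorem~4.3]{Sch} to obtain path regularity. Our contribution is to choose this finite set for all mass functions at once, after which it also yields the limit theorem. That a time change multiplies an invariant measure by the mass function is a classical principle for flows~\cite{Totoki}, Palm measures~\cite{GH} and Markov processes~\cite{Revuz}. Theorem~\ref{thm:inv} verifies it in the present setting from the viewpoint of flows. The treatment of jumps follows the usual argument for functions without common discontinuities, see~\cite{Whitt}.

\subsection{Structure of this work}
Section~\ref{sec:particles} bounds the intensity of L\'evy particles that reach a given level. Section~\ref{sec:time} treats the time change, and Section~\ref{sec:maxid} constructs the coupling. The main result, Theorem~\ref{thm:mda}, is proved in Section~\ref{sec:mda} from Lemmas~\ref{lem:exc}, \ref{lem:clock}, \ref{lem:finite} and~\ref{lem:scale}. No result of~\cite{Sch} is used.

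\subsection{Notation}
We write $\DD$ for the real c\`adl\`ag functions on $[0,\infty)$ with the Skorokhod $J_1$ topology, and $\CC$ for the continuous ones with the topology of locally uniform convergence. The time shift on $\DD$ is $\theta_sw:=w(s+\cdot\,)$. L\'evy processes start in $0$ and have paths in $\DD$.

\section{Systems of L\'evy particles}\label{sec:particles}
We use the four basic operations on a PPP with $\sigma$-finite intensity $\mu$, see \cite[Chapters~3 and~5]{LP}. Each of them produces a PPP. Superposing $n$ independent copies gives intensity $n\mu$. Applying a measurable map $g$ gives $\mu\circ g^{-1}$. Restricting to a measurable set $C$ gives $\mu(\,\cdot\cap C)$. Attaching independent marks with law $\kappa$ gives $\mu\otimes\kappa$.

\begin{assumption}[L\'evy process]\label{asu:levy}
The L\'evy process $L$ satisfies $\EE[e^{L_1}]=1$, and hence $\EE[e^{L_s}]=1$ for all $s\ge0$.
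\end{assumption}

Independent copies of $L$, started in the points of a PPP with intensity $e^{-x}\,\dd x$, form a PPP on $\DD$ with intensity
\[
  Q(B)\ :=\ \int_\RR\PP[x+L\in B]\,e^{-x}\,\dd x\,.
\]
For $S\ge0$ and $u\in\RR$ let
\[
  E_{S,u}\ :=\ \Big\{w\in\DD\ \Big|\ \sup_{s\le S}w(s)\ge u\Big\}\,.
\]

\begin{lemma}[Finite intensity of exceedances]\label{lem:exc}
Under Assumption~\ref{asu:levy}, $Q(E_{S,u})<\infty$ for all $S\ge0$ and $u\in\RR$.
\end{lemma}
\begin{proof}
By Jensen's inequality, $c_s:=\EE[e^{L_s/2}]\in(0,1]$. By independence of increments, $M_s:=e^{L_s/2}/c_s$ is a c\`adl\`ag martingale. Since $e^{L_s}\le M_s^2$, Tonelli's theorem and Doob's $L^2$ inequality give
\[
  e^{u}\,Q(E_{S,u})
  \ =\ \EE\Big[\sup_{s\le S}e^{L_s}\Big]
  \ \le\ \EE\Big[\sup_{s\le S}M_s^2\Big]
  \ \le\ 4\,\EE[M_S^2]
  \ =\ \frac{4}{c_S^2}\,.\qedhere
\]
\end{proof}

\section{Time change on path space}\label{sec:time}
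We regard the time change as a deterministic map on $\DD$. We first show that the clocks of $\alpha_n$ tend to the identity. Then we prove invariance in Theorem~\ref{thm:inv}, which is needed only for stationarity.

\begin{assumption}[Mass function]\label{asu:alpha}
The function $\alpha\colon\RR\to(0,\infty)$ is Borel measurable, and
\[
  \amin:=\inf\alpha>0\,,\qquad
  \amax:=\sup\alpha<\infty\,,\qquad
  \lim_{z\to\infty}\alpha(z)=1\,.
\]
\end{assumption}

Let $\MM$ be the set of Borel functions $\beta\colon\RR\to[\amin,\amax]$. It contains the constant $1$ and all the functions $\alpha_n=\alpha(\,\cdot+\log n)$. For $\beta\in\MM$ put
\[
  Q_\beta(\dd w)\ :=\ \beta(w(0))\,Q(\dd w)\,.
\]
This is the intensity of L\'evy particles whose starting points have intensity $\beta(x)e^{-x}\,\dd x$.

\begin{definition}[Clock and time change]
For $\beta\in\MM$ and $w\in\DD$ define
\[
  A^\beta_w(s):=\int_0^s\beta(w(r))\,\dd r\,,\qquad
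  T^\beta_w:=(A^\beta_w)^{-1}\,,\qquad
  \Phi_\beta w:=w\circ T^\beta_w\,.
\]
\end{definition}

Both $A^\beta_w$ and $T^\beta_w$ are increasing homeomorphisms of $[0,\infty)$, and $A^\beta_w(s)\ge\amin s$ gives
\begin{equation}\label{eq:horizon}
  T^\beta_w(t)\ \le\ t/\amin\,.
\end{equation}
Hence $\Phi_\beta$ maps $\DD$ to $\DD$ and $\CC$ to $\CC$. It is measurable, because $(w,r)\mapsto w(r)$ is jointly measurable and $T^\beta_w(t)\le s$ is equivalent to $t\le A^\beta_w(s)$. The particle of the introduction is $X(x)=\Phi_\alpha(x+L)$.

\begin{lemma}[Convergence of clocks]\label{lem:clock}
Under Assumption~\ref{asu:alpha}, for every $w\in\DD$, both $A^{\alpha_n}_w$ and $T^{\alpha_n}_w$ converge locally uniformly to the identity.
\end{lemma}
\begin{proof}
Let $b>0$ and $S=b/\amin$. Substituting $s=T^{\alpha_n}_w(t)$ and using~\eqref{eq:horizon}, we get
\[
  \sup_{t\le b}|T^{\alpha_n}_w(t)-t|
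  \ \le\ \sup_{s\le S}|s-A^{\alpha_n}_w(s)|
  \ \le\ \int_0^S|1-\alpha(w(r)+\log n)|\,\dd r\,.
\]
The integral tends to $0$ by dominated convergence.
\end{proof}

\begin{theorem}[Invariance after time change]\label{thm:inv}
Under Assumptions~\ref{asu:levy} and~\ref{asu:alpha}, the measure $\nu:=Q_\alpha\circ\Phi_\alpha^{-1}$ is invariant under every $\theta_h$, $h\ge0$. In particular, $\alpha(x)e^{-x}\,\dd x$ is an invariant measure of $X$.
\end{theorem}
\begin{proof}
First, $Q$ is shift invariant. Indeed, $\theta_s(x+L)=x+L_s+L'$, where $L'$ is a copy of $L$ independent of $L_s$. Substituting $y=x+L_s$ in the integral defining $Q$ produces the factor $\EE[e^{L_s}]=1$.

We drop the index $\alpha$ from $A$ and $\Phi$. From $A_{\theta_sw}(r)=A_w(s+r)-A_w(s)$ it follows that
\begin{equation}\label{eq:shift}
  \Phi\theta_sw\ =\ \theta_{A_w(s)}\Phi w\,.
\end{equation}
Fix $h\ge0$, $u\in\RR$ and a Borel set $B\subset\{w\in\DD\mid w(0)\ge u\}$. Define
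\[
  f_w(r):=\ind\{\theta_r\Phi w\in B\}\,,\quad
  G(w):=\alpha(w(0))\big(f_w(h)-f_w(0)\big)\,,\quad
  H(w):=\int_0^hf_w(r)\,\dd r\,.
\]
The functions $G$ and $H$ are bounded, and by~\eqref{eq:horizon} they vanish outside $E_{h/\amin,u}$. By Lemma~\ref{lem:exc} they are $Q$-integrable. By~\eqref{eq:shift} we have $f_{\theta_sw}=f_w(A_w(s)+\cdot\,)$. With $a=A_w(1)$, the substitution $r=A_w(s)$ therefore yields
\begin{align*}
  \int_0^1G(\theta_sw)\,\dd s
  &\ =\ \int_0^a\big(f_w(r+h)-f_w(r)\big)\,\dd r\\
  &\ =\ \int_a^{a+h}f_w(r)\,\dd r-\int_0^hf_w(r)\,\dd r
  \ =\ H(\theta_1w)-H(w)\,.
\end{align*}
Integrate with respect to $Q$. Fubini's theorem and the shift invariance of $Q$ give $\int G\,\dd Q=0$, that is, $\nu(\theta_h^{-1}B)=\nu(B)$. For a general Borel set $B$, apply this to $B\cap\{w(0)\ge u\}$ and let $u\to-\infty$. The last claim is the case $B=\{w(0)\in C\}$ with a Borel set $C\subset\RR$.
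\end{proof}

\section{Coupled max-id processes}\label{sec:maxid}
In the notation of Section~\ref{sec:time}, the process~\eqref{eq:Z} with mass function $\beta\in\MM$ is
\begin{equation}\label{eq:Zlaw}
  Z^\beta_t\ =\ \sup_{w\in\Pi}\,(\Phi_\beta w)(t)\,,
  \qquad\text{where $\Pi$ is a PPP with intensity $Q_\beta$.}
\end{equation}
We now realize all these processes on one probability space. The main step is Lemma~\ref{lem:finite}, which reduces them simultaneously to finitely many particles.

Take a PPP $\{U_i\}_{i\in\NN}$ with intensity $\amax e^{-x}\,\dd x$, copies $L^{(i)}$ of $L$, and uniform random variables $V_i$ on $[0,\amax]$, all independent. Put $W_i:=U_i+L^{(i)}$. We say that $\beta$ \emph{keeps} particle $i$ if $V_i\le\beta(U_i)$. A particle started in $x$ is kept with probability $\beta(x)/\amax$, so the kept paths form a PPP with intensity $Q_\beta$. From now on we use the realization
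\begin{equation}\label{eq:coupling}
  Z^\beta_t\ =\ \sup\big\{(\Phi_\beta W_i)(t)\ \big|\ i\in\NN,\ V_i\le\beta(U_i)\big\}\,.
\end{equation}

\begin{lemma}[One finite set for all mass functions]\label{lem:finite}
Let Assumptions~\ref{asu:levy} and~\ref{asu:alpha} hold. Almost surely, for every $b>0$ there is a finite set $I_b\subset\NN$ such that
\[
  Z^\beta_t\ =\ \max\big\{(\Phi_\beta W_i)(t)\ \big|\ i\in I_b,\ V_i\le\beta(U_i)\big\}
  \qquad\text{for all } t\le b \text{ and all }\beta\in\MM\,.
\]
\end{lemma}
\begin{proof}
The paths $W_i$ form a PPP with intensity $\amax Q$. By Lemma~\ref{lem:exc}, almost surely each set $E_{S,u}$ contains only finitely many of them. This holds simultaneously for integer $S,u$, and then for all $S,u$ by monotonicity. Almost surely there is also an index $j$ with $V_j\le\amin$. This particle is kept by every $\beta\in\MM$. Put
\[
  S:=b/\amin\,,\qquad
  m:=\inf_{s\le S}W_j(s)>-\infty\,,\qquad
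  I_b:=\{i\mid W_i\in E_{S,m}\}\,.
\]
The set $I_b$ is finite and contains $j$. For $i\notin I_b$, $t\le b$ and $\beta\in\MM$, the bound~\eqref{eq:horizon} gives
\[
  (\Phi_\beta W_i)(t)\ <\ m\ \le\ (\Phi_\beta W_j)(t)\,.
\]
So the particles outside $I_b$ do not affect the supremum in~\eqref{eq:coupling}.
\end{proof}

\begin{theorem}[Paths and stationarity]\label{thm:stat}
Under Assumptions~\ref{asu:levy} and~\ref{asu:alpha}, almost surely all $Z^\beta$, $\beta\in\MM$, have paths in $\DD$, and in $\CC$ if $L$ is continuous. The process $Z^\alpha$ is stationary.
\end{theorem}
\begin{proof}
A maximum of finitely many c\`adl\`ag (continuous) functions is c\`adl\`ag (continuous), so the first claim follows from Lemma~\ref{lem:finite}. The time-changed paths that define $Z^\alpha$ form a PPP with intensity $\nu$. Hence
\[
  \PP\big[Z^\alpha_{t_k+h}\le x_k\text{ for all }k\le\ell\big]
  \ =\ \exp\big(-\nu\{w\mid w(t_k+h)>x_k\text{ for some }k\le\ell\}\big)\,,
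\]
which does not depend on $h\ge0$ by Theorem~\ref{thm:inv}.
\end{proof}

\section{Max-domain of attraction}\label{sec:mda}
It remains to identify the rescaled maxima~\eqref{eq:zeta} within the family~\eqref{eq:coupling} and to pass to the limit there.

\begin{lemma}[Rescaling shifts the mass function]\label{lem:scale}
Under Assumptions~\ref{asu:levy} and~\ref{asu:alpha}, $\zeta_n$ has the same law as $Z^{\alpha_n}$.
\end{lemma}
\begin{proof}
Superpose the $n$ independent PPPs that define $Z^{\alpha,(1)},\ldots,Z^{\alpha,(n)}$ through~\eqref{eq:Zlaw}, and subtract $\log n$ from every path. The increments are unchanged, and the starting points now have intensity
\[
  n\,\alpha(x+\log n)\,e^{-(x+\log n)}\,\dd x\ =\ \alpha_n(x)\,e^{-x}\,\dd x\,.
\]
So the resulting PPP has intensity $Q_{\alpha_n}$. Moreover, $A^\alpha_w=A^{\alpha_n}_{w-\log n}$, and therefore $\Phi_\alpha w-\log n=\Phi_{\alpha_n}(w-\log n)$. Taking suprema shows that $\zeta_n$ has the form~\eqref{eq:Zlaw} with $\beta=\alpha_n$.
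\end{proof}

\begin{theorem}[Max-domain of attraction]\label{thm:mda}
Let $L$ satisfy Assumption~\ref{asu:levy}, let $\alpha$ satisfy Assumption~\ref{asu:alpha}, and let $\zeta_n$ be given by~\eqref{eq:zeta}. Then, as $n\to\infty$:
\begin{enumerate}[label=(\roman*)]
\item $\zeta_n\to\zeta_L$ in f.d.d.
\item If $L$ has continuous paths, then $\zeta_n\to\zeta_L$ weakly in $\CC$, and hence in $\DD$.
\item The weak convergence in $\DD$ also holds if $L$ has jumps.
\end{enumerate}
\end{theorem}

\begin{remark}
For continuous $\alpha$, parts (i) and (ii) are \cite[Theorem~5.3]{Sch}. Part (iii) goes beyond that theorem. It shows that convergence in $\DD$ does not require a continuous limit, contrary to what \cite[Remark~5.4]{Sch} suggests.
\end{remark}

\begin{proof}[\textbf{Proof of (i) and (ii)}]
By Lemma~\ref{lem:scale} it suffices to show that $Z^{\alpha_n}\to Z^1$ almost surely, in the respective sense, in the realization~\eqref{eq:coupling}. Write $T_{n,i}:=T^{\alpha_n}_{W_i}$, fix $b>0$, and take $I_b$ from Lemma~\ref{lem:finite}.

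Almost surely $V_i\ne1$ for all $i$, and $\alpha_n(U_i)\to1$. Since $I_b$ is finite, for all large $n$ the particles in $I_b$ kept by $\alpha_n$ are exactly those in $J_b:=\{i\in I_b\mid V_i\le1\}$. For these $n$,
\begin{equation}\label{eq:final}
  Z^{\alpha_n}_t=\max_{i\in J_b}W_i(T_{n,i}(t))
  \qquad\text{and}\qquad
  Z^1_t=\max_{i\in J_b}W_i(t)
  \qquad\text{for all } t\le b\,.
\end{equation}
By Lemma~\ref{lem:clock}, $T_{n,i}(t)\to t$ uniformly on $[0,b]$.

A L\'evy process almost surely does not jump at a given time $t$. Thus~\eqref{eq:final} gives $Z^{\alpha_n}_t\to Z^1_t$ almost surely for every fixed $t$, which proves (i).

If $L$ is continuous, each $W_i$ is uniformly continuous on $[0,b/\amin]$. Then~\eqref{eq:final} and~\eqref{eq:horizon} give $Z^{\alpha_n}\to Z^1$ uniformly on $[0,b]$, almost surely. Since $b$ is arbitrary, this proves (ii).
\end{proof}

\begin{proof}[\textbf{Proof of (iii)}]
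We again show almost sure convergence. Recall that $f_n\to f$ in $\DD$ if, for every $b>0$, there are increasing homeomorphisms $\lambda_n$ of $[0,\infty)$ such that $\lambda_n\to\mathrm{id}$ and $f_n\circ\lambda_n\to f$ uniformly on $[0,b]$, see \cite[Chapter~3, Section~5]{EthK}. By a diagonal argument it is enough to find, for given $b,\varepsilon>0$, such homeomorphisms $\lambda_n\to\mathrm{id}$ with
\begin{equation}\label{eq:goal}
  \limsup_{n\to\infty}\ \sup_{t\le b}\big|Z^{\alpha_n}_{\lambda_n(t)}-Z^1_t\big|\ \le\ \varepsilon\,.
\end{equation}

Almost surely no two of the $W_i$ jump at the same time. Indeed, $L^{(i)}$ has countably many jump times, and an independent copy almost surely jumps at none of them. For $i\in J_{b+1}$ let $D_i$ be the set of $s\in(0,b]$ with $|W_i(s)-W_i(s-)|>\varepsilon$. These sets are finite and disjoint. Define
\[
  \lambda_n(s):=A^{\alpha_n}_{W_i}(s)\quad\text{for } s\in D_i,\ i\in J_{b+1}\,,
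  \qquad
  \lambda_n(s):=s\quad\text{for } s\in\{0\}\cup[b+1,\infty)\,,
\]
and interpolate linearly. By Lemma~\ref{lem:clock}, $\lambda_n\to\mathrm{id}$ uniformly, and $\lambda_n$ is an increasing homeomorphism for large $n$.

Fix $i\in J_{b+1}$. For large $n$ the map $\rho_n:=T_{n,i}\circ\lambda_n$ is strictly increasing and fixes every point of $D_i$. Also $\rho_n\to\mathrm{id}$ uniformly on $[0,b]$. Suppose that $t_n\in[0,b]$ and $t_n\to s$ along a subsequence, so that $\rho_n(t_n)\to s$ as well. If $s\in D_i$, then $t_n$ and $\rho_n(t_n)$ are either both less than $s$ or both at least $s$, and therefore $|W_i(\rho_n(t_n))-W_i(t_n)|\to0$. If $s\notin D_i$, the upper limit of this difference is at most the size of the jump of $W_i$ at $s$, which is at most $\varepsilon$. By compactness of $[0,b]$,
\[
  \limsup_{n\to\infty}\ \sup_{t\le b}\big|W_i\big(T_{n,i}(\lambda_n(t))\big)-W_i(t)\big|\ \le\ \varepsilon\,.
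\]
Since $\lambda_n(b)\le b+1$ for large $n$, we may apply~\eqref{eq:final} with $b+1$ in place of $b$. Taking the maximum over $i\in J_{b+1}$ gives~\eqref{eq:goal}.
\end{proof}

\end{document}
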